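\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Vertex Fault Tolerant Spanners by Pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We reprove the Bodwin--Patel bound on the size of greedy fault tolerant spanners, for both vertex and edge faults, with the pigeonhole principle in place of random sampling.
\end{abstract}

\section{Introduction}

The subject of this note is the size of \emph{spanners}, subgraphs that approximately preserve distances.
Graphs are simple and undirected, with nonnegative edge weights.

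\begin{definition}[Spanners]
For $k \ge 1$, a spanning subgraph $H$ of $G$ is a \emph{$k$-spanner} if every two nodes $s,t$ satisfy $\dist_H(s,t) \le k \cdot \dist_G(s,t)$.
\end{definition}

\noindent Alth\"{o}fer et al.\ \cite{ADDJS93} build a $k$-spanner by scanning the edges from lightest to heaviest and keeping those that do not yet have a short detour.
The result has girth $>k+1$, and this alone bounds its size.
The same rule can be used when the spanner has to withstand failures.

\begin{definition}[Fault Tolerant Spanners]
Let $f \ge 1$ be an integer.
Call $H$ an \emph{$f$ vertex fault tolerant (VFT)} $k$-spanner of $G$ if it remains a $k$-spanner whenever the same set of at most $f$ nodes is deleted from both graphs.
Deleting edges instead defines \emph{edge fault tolerant (EFT)} spanners.
\end{definition}

\begin{algorithm}
\caption{The greedy algorithm for vertex (edge) faults, on input $G=(V,E,w)$, $k$, $f$}\label{alg:greedy}
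\begin{algorithmic}
\State $H \gets$ the graph on $V$ with no edges
\For{each $e=(u,v) \in E$, lightest first, with ties broken arbitrarily}
  \If{some set $F$ of $\le f$ nodes other than $u,v$ (edges other than $e$) has $\dist_{H \setminus F}(u,v) > k\,w(e)$}
    \State insert $e$ into $H$
  \EndIf
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

The output of Algorithm~\ref{alg:greedy} is fault tolerant, but it may have many short cycles.
The first size bounds for general graphs came from other constructions \cite{CLPR10,DK11}.
Bodwin, Dinitz, Parter and Vassilevska Williams \cite{BDPV18} then analyzed the greedy algorithm, and Bodwin and Patel \cite{BP19} proved the following theorem, with an unspecified constant in place of $20$.
Our contribution is a more elementary proof.

\begin{theorem}[Main Result]\label{thm:main}
Write $b(x,k)$ for the largest number of edges in a graph of girth $>k$ on at most $\max\{x,2\}$ nodes.
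On any $n$-node input, the output $H$ of either version of Algorithm~\ref{alg:greedy} has
$$|E(H)| \le 20 f^2 \cdot b\left(\frac{n}{f},\,k+1\right).$$
\end{theorem}

\noindent The maximum with $2$ only keeps the right side from vanishing when $f>n/2$.
For vertex faults the theorem matches the lower bound of \cite{BDPV18} up to a constant factor.
For integer $k$, the Moore bound $b(x,2k)=O(x^{1+1/k})$, valid for $x \ge 1$, puts it in its familiar form.

\begin{corollary}[\cite{BP19}]
With stretch $2k-1$ and $f \le n$, Algorithm~\ref{alg:greedy} keeps $O(f^{1-1/k}n^{1+1/k})$ edges.
\end{corollary}

The earlier proofs of Theorem~\ref{thm:main} and its variants that we know of extract a high-girth subgraph from a random sample, in the vertex case of about $n/f$ nodes \cite{BP19,DR20,BDR21,PST24}.
Even when stripped of the blocking sets of \cite{BP19}, as in \cite[Section~3]{BDR21}, this argument must estimate the probability that an edge is sampled while none of its faults is.
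It must also handle the size of the sample.
In \cite{BP19} the size is fixed, the resulting probabilities are estimated for $f=o(n)$, and large $f$ is a separate case.
In \cite{BDR21} nodes are sampled independently, and the size is controlled through the Moore bound and a variance calculation.

We use a partition instead of a sample.
Color the nodes evenly with $4f$ colors, so that for at least half of the edges no fault has the color of an endpoint.
Sorted by the colors of their endpoints, these edges form $O(f^2)$ small graphs of high girth.
The factor $f^2$ is thus just the number of pairs of colors.
Since every edge belongs to some pair, there is no survival probability to compute, and since the colors are balanced, there is no sample size to control.
The proof uses no probability, no asymptotic estimate, and nothing about $b$ beyond its definition.

Each ingredient has a precedent.
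That a short cycle meets the fault set of its last edge is the observation behind \cite[Lemma~3]{BP19}; we reprove it below.
Lemma~\ref{lem:color} is a balanced form of the standard greedy bound for maximum $q$-cut \cite{SG76}, and counting edges by pairs of colors is familiar from acyclic colorings \cite{Gru73}.
The closest precedent is \cite[Section~5]{BDR21}, which derandomizes a different spanner algorithm by hashing nodes to $\Theta(f)$ values and forming a node set for each pair of values.
That construction needs a family of hash functions that serves all possible fault sets, and its size analysis still samples.
Our point is that after the algorithm has run, only one fault set per edge matters, and a single greedily chosen coloring is enough.

\section{Proof of Main Result}

\begin{lemma}\label{lem:color}
Given $n$ nodes, a list of $t$ pairs of distinct nodes (repeats allowed), and an integer $q \ge 1$, one can color the nodes with $q$ colors, each used at most $\lceil n/q \rceil$ times, so that at most $t/q$ of the listed pairs are monochromatic.
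\end{lemma}

\begin{proof}
Write the nodes in $\lceil n/q \rceil$ rows of length at most $q$.
Color one row at a time, by choosing a shift $s$ and giving the $i$th node of the row the color $(i+s) \bmod q$.
No color repeats within a row.
A listed pair that joins the current row to an earlier row becomes monochromatic for exactly one of the $q$ shifts.
By pigeonhole, we can choose $s$ so that at most a $1/q$ fraction of these pairs become monochromatic.
Now sum over the rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=|E(H)|$.
For each edge $e=(u,v)$ of $H$, let $F_e$ be a fault set that caused its insertion.
In the EFT case, replace each edge of $F_e$ by one of its endpoints outside $\{u,v\}$.
In both cases, $F_e$ is now a set of at most $f$ nodes other than $u,v$, and it meets every $u$--$v$ path of weight at most $k\,w(e)$ that was in $H$ before $e$ was inserted.

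For each edge $e=(u,v)$ of $H$ and each $x \in F_e$, list the pairs $\{x,u\}$ and $\{x,v\}$.
Apply Lemma~\ref{lem:color} with $q=4f$ to these at most $2fm$ pairs, and discard $e$ if one of its pairs is monochromatic.
At least $m/2$ edges remain.
Sort them into classes according to the set of one or two colors on their endpoints.
There are at most $\binom{4f}{2}+4f \le 10f^2$ classes, and each touches at most $2\lceil n/(4f) \rceil \le \max\{n/f,2\}$ nodes.\footnote{With $y=n/f$, the number $2\lceil y/4 \rceil$ equals $2$ if $y \le 4$, and is less than $y/2+2<y$ otherwise.}

Suppose that a class contains a cycle with at most $k+1$ edges, and let $e=(u,v)$ be the edge of this cycle inserted last.
The rest of the cycle is an earlier $u$--$v$ path of weight at most $k\,w(e)$, so it contains a node $x \in F_e$.
But every node on the cycle, including $x$, has the color of $u$ or of $v$.
Then $e$ was discarded, a contradiction.
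Hence every class has girth $>k+1$, and
\[
m/2 \le 10f^2 \cdot b(n/f,\,k+1). \qedhere
\]
\end{proof}

We close with a remark on the reach of this argument.
Its largest class has at least $m/(20f^2)$ edges, so it supplies deterministically the dense high-girth subgraph of \cite[Lemma~4]{BP19}, as one piece of a decomposition of at least half of $H$.
On the other hand, it begins by turning edge faults into vertex faults, so it cannot tell the two models apart.
In particular, it does not give the EFT bounds of \cite{BDR22}, whose dependence on $f$ is better for fixed odd stretch at least $5$.

\end{document}
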